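\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\arr}{\longrightarrow}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\title{Growth of finitely presented simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a function such that $g(n)/n^\alpha$ is non-decreasing for
some $\alpha>2$. We show that, over any field, $g$ is the growth type
of a finitely presented central simple algebra if and only if it is
equivalent to a computable submultiplicative function. We also
determine the set of all Gelfand-Kirillov dimensions of such algebras.
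Its least positive element is $2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\A$ be a unital algebra over a field $\Bbbk$, generated by a
finite-dimensional subspace $V\ni 1$. Its \emph{growth function}
$\gamma(n)=\dim V^n$ is non-decreasing and \emph{submultiplicative}:
$\gamma(m+n)\le\gamma(m)\gamma(n)$. Two functions $f, g$ are
\emph{equivalent} if $f(n)\le Cg(Cn)$ and $g(n)\le Cf(Cn)$ for some
$C$. The class of $\gamma$ does not depend on $V$, and neither does the
\emph{Gelfand-Kirillov dimension} $\limsup\log\gamma(n)/\log n$,
see~\cite{KL}. We call $\A$ \emph{central simple} if it is simple and
its center is $\Bbbk$. It may be infinite-dimensional.

V.~Nekrashevych~\cite{nek} bounded the growth of the convolution
algebra of an \'etale groupoid by the product of the growth and the
complexity of the groupoid. For a minimal non-periodic sequence $w$ of
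complexity $p_w$ he obtained a simple algebra $\A_w$ of growth
$np_w(n)$, and hence finitely generated simple algebras of every
Gelfand-Kirillov dimension $\ge 2$ over every field. More growth types
were found in this way in~\cite{greenfeld,GMZ}. Recently B.~Greenfeld,
P.-H.~Leemann, C.~G.~Moreira, and E.~Zelmanov~\cite{GLMZ} realized
$n^2f(n)$ for every non-decreasing submultiplicative $f$. Growth types
of general finitely generated algebras are described in~\cite{BZ}.

None of the algebras $\A_w$ is finitely presented. Indeed, any finite
set of relations of $\A_w$ holds also for a suitable periodic sequence,
and so has a finite-dimensional representation. We show that, away from
quadratic growth, the only new restriction imposed by finite
presentation is computability.

\begin{theorem}
\label{th:main}
Let $\Bbbk$ be a field, and let $g:\N\arr[1, \infty)$ be such that
$g(n)/n^\alpha$ is non-decreasing for some $\alpha>2$. The following
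conditions are equivalent.
\begin{enumerate}
\item $g$ is equivalent to the growth function of a finitely presented
central simple $\Bbbk$-algebra.
\item $g$ is equivalent to a computable submultiplicative function
$\N\arr\N$.
\end{enumerate}
\end{theorem}

For example, over every field there are finitely presented simple
algebras with $C^{-1}n^\alpha\le\gamma(n)\le Cn^\alpha$ for any
computable $\alpha>2$, of growth $n^{\log n}$, and of growth
$\exp(n^\beta)$ for any computable $\beta\in(0, 1)$. For the
Gelfand-Kirillov dimension we get a complete answer.

\begin{theorem}
\label{th:gk}
Let $\Bbbk$ be a field. A number $\alpha\in[0, \infty]$ is the
Gelfand-Kirillov dimension of a finitely presented central simple
$\Bbbk$-algebra if and only if either $\alpha=0$, or $\alpha\ge 2$ and
$\alpha$ is the upper limit of a computable sequence of rational
numbers.
\end{theorem}

Our algebra of dimension two has growth $n^{2+o(1)}$. We do not know if
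a finitely presented simple algebra over a finite field can have
exactly quadratic growth.

Finitely presented semigroups of non-integer dimension were constructed
by A.~Belov and I.~Ivanov~\cite{BI}. Finite presentations of
convolution algebras related to contracting inverse semigroups are
given in~\cite{nek:survey}. Computability conditions on the complexity
of subshifts of finite type were studied by
T.~Meyerovitch~\cite{meyerovitch}.

It is natural to replace the sequence $w$ by a minimal subshift of
finite type $\X$ over $\Z^2$, and to consider the convolution algebra
$\Bbbk[\Z^2\ltimes\X]$. There are two difficulties. The first is that
idempotents reading distant tiles commute, which is an infinite set of
relations. We therefore study tilings whose tiles are operators, and
choose matching rules that force these operators to commute.

The second is that both factors in the estimate of~\cite{nek} are now
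at least quadratic, which points to dimension at least four. So we pass
to a subalgebra. Every vertical line of the grid gets a direction. It
may be crossed in this direction anywhere, but in the opposite
direction only at certain edges, called \emph{doors}. The one-way
crossing commutes with the vertical shift, and this is enough to
transmit the matching rules. Some lines have very few doors, so that a
path of length $n$ stays in a strip of width about $n^\epsilon$. Still,
one can walk between any two cells of one tile of the hierarchy, and
this makes the subalgebra simple.

Our tilings are built by the fixed-point method of B.~Durand,
A.~Romashchenko, and A.~Shen~\cite{DRS}. The idea of making them
minimal by means of \emph{slots} is due to Durand and
Romashchenko~\cite{DR}. The growth is tuned by Toeplitz-like sequences
in the spirit of~\cite{williams} and of the doubling construction
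of~\cite{SB}. We need details of these constructions, so we describe
the tilings in full in Section~\ref{s:tilings}. Finite presentation is
proved in Section~\ref{s:presentation}. Simplicity, the growth
estimates, and the two theorems are proved in Section~\ref{s:growth}.

\section{Tilings}
\label{s:tilings}

The construction depends on the following data:
\begin{itemize}
\item an integer $D\ge 6$, which is fixed once and for all
in~\ref{ss:machine};
\item a sequence $P_k$, which is either a constant integer $P\ge 2$, or
$P_k=k$;
\item an algorithm $\Pi$ printing sequences of positive integers
$(a_r)_{r\ge 0}$, $(b_j)_{j\ge 0}$ such that
\begin{equation}
\label{eq:ab}
a_r\le a_{r+1}\le 2a_r,\qquad b_j\le b_{j+1}\le 2b_j.
\end{equation}
\end{itemize}
Logarithms are binary. For $k\ge 2$ put
\begin{gather*}
M_k=2^{D\lceil\log k\rceil},\quad Q_k=M_k^4,\quad Q_k'=Q_k^{P_k},\quad
N_k=Q_k+M_k^3,\quad H_k=Q_k'+M_k^3,\\
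r_k=\sum_{2\le l<k}\log Q_l,\qquad j_k=\sum_{2\le l<k}\log Q_l',\qquad
A_k=a_{r_k},\qquad B_k=b_{j_k}.
\end{gather*}
We define tiles of every \emph{level} $k\ge k_0$, where $k_0$ is large
enough depending on the data. A tile of level $k+1$ will be represented
by a \emph{macro-tile}: a rectangle of tiles of level $k$ with columns
$0, \ldots, N_k-1$ and rows $0, \ldots, H_k-1$. We often write
$M, Q, Q', N, H$ without the index $k$.

\subsection{Contents and labels}
\label{ss:contents}

Every column of a tiling of level $k$ carries a binary word of length
$A_k$, and every row carries a binary word of length $B_k$. We call
these words \emph{contents}. We describe columns. Rows are treated in
the same way, using $b_j, B_k, Q'$ instead of $a_r, A_k, Q$.

Write a word of length $a_{r+1}$ as $u'u''$ with $|u'|=a_r$. Its
\emph{left} and \emph{right halves} are the words
\[u'\qquad\text{and}\qquad 0^{2a_r-a_{r+1}}u''\]
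of length $a_r$. Halving a word $u$ of length $A_{k+1}$ repeatedly, we
get $Q$ words of length $A_k$. By induction, they have the form
$0^{e_m}u_m$, $0\le m<Q$, where $u=u_0u_1\ldots u_{Q-1}$, the numbers
$e_m$ do not depend on $u$, and $e_0=0$.

Suppose that a tile of level $k+1$ has column content $u$. Then the
column $2+m$ of its macro-tile, called the \emph{data column number
$m$}, gets the content $0^{e_m}u_m$. The other columns have constant
contents. The content of the \emph{special column} $Q+2$ consists of
the lowest $\min(k, A_k)$ binary digits of $k$, starting from the least
significant one, followed by zeros. The remaining columns have zero
content.

A \emph{column label} of level $k$ is one of the following.
\begin{itemize}
\item An \emph{assertion} $(s, s', z)$, where $0\le s\le s'\le A_k$ and
$z\in\{0, 1\}$. It is \emph{true} for a content if the letters with
indices $s, \ldots, s'-1$ are equal to $z$.
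\item A \emph{request} $(l, s)$, where $2\le l<k$ and $0\le s<A_l$. It
is true for every content.
\end{itemize}
A label of level $k+1$ is \emph{inherited} by the data column number
$m$ as follows. An assertion $(s, s', z)$ becomes
$(\psi(s), \psi(s'), z)$, where
\[\psi(s)=e_m+\min\bigl(\max(s-|u_0\ldots u_{m-1}|, 0), |u_m|\bigr).\]
Thus an assertion is true if and only if all the inherited assertions
are true. A request $(l, s)$ with $l<k$ is inherited unchanged. A
request $(k, s)$ becomes either of the two assertions $(s, s+1, z)$,
and we call $z$ the \emph{answer}.

Every column of the macro-tile has a fixed \emph{list} of labels of
level $k$. It consists of all requests $(l, s)$ with $s<k$, and of the
following assertions:
\begin{itemize}
\item $(0, e_m, 0)$ for the data column number $m$;
\item $(\min(k, A_k), A_k, 0)$ and all true assertions $(s, s', z)$
with $s'\le k$ for the special column;
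\item $(0, A_k, 0)$ for the other columns.
\end{itemize}
The lists have length $O(k^2)$, which is less than $Q$. Their entries
are all true if and only if the contents are obtained from some word
$u$ in the way described above.

\subsection{Tiles}
\label{ss:tiles}

The algorithm $\Pi$ may be slow, so the tiles will guess its output. A
\emph{parameter} of level $k$ is a pair $\pi$ of lists of positive
integers $(a_r)_{r\le r_{k+1}}$, $(b_j)_{j\le j_{k+1}}$ that
satisfy~\eqref{eq:ab} and $a_0, b_0\le k$, and agree with everything
printed by $\Pi$ in its first $k$ steps. The definitions
of~\ref{ss:contents} make sense for every parameter. The initial
segments of the actual sequences form the \emph{true} parameter.

A \emph{tile} is a unit square with a column label, a row label, and a
\emph{color} on each side. A color consists of a parameter, a
\emph{name}, a \emph{datum}, and, on vertical sides, a \emph{direction}
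$\rightarrow$ or $\leftarrow$. Some colors of vertical sides will be
called \emph{doors}. The set $\tau_k(\pi)$ consists of all tiles that
have parameter $\pi$ on every side and obey the rules below.

\subsubsection*{Places}
Glue the macro-tile into a torus. Every tile has a \emph{place}, which
is a cell of the torus, and the names of its sides are the four edges
of this cell. Unless we say otherwise, the data are blank, the column
label at the place $(i, j)$ is the $j$th entry of the list of the
column $i$, and the row label is the $i$th entry of the list of the row
$j$. The lists are read cyclically.

\subsubsection*{Codes}
We have $j_{k+2}=O(k^2\log k)$. So colors and labels of level $k+1$,
which need $O(j_{k+2}^2)$ bits, have injective binary \emph{codes} of
length $L=k^5$. The code of a color of a vertical side starts with its
direction, followed by a bit equal to $1$ exactly for doors. We require
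that the remaining bits be complementary for two colors with blank data
that differ only in being named in the rows $0$ and $1$. Similarly, for
horizontal sides with blank data, the codes in the columns $0$ and $1$
are complementary. This is achieved by starting every ordinary encoding
with $0$, and using the complements for the exceptional colors.

\subsubsection*{Wires and buses}
The \emph{core} is the $M\times M$ square with lower left cell
$(Q+2M, Q'+2M)$. We refer to the row $Q'+2M+p$ of the macro-tile as the
\emph{core row} $p$, and similarly for columns. A \emph{wire} is a set
of edges, connected through cells, whose data contain a bit. Sides of a
tile that belong to the same wire carry the same bit.

For $1\le p\le L$, two \emph{color wires} run along the core row $L+p$,
one from the left side of the macro-tile to the core, and one from the
right side to the core. They are meant for the $p$th bits of the codes
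of the left and the right colors.

The \emph{horizontal bus} consists of the cells of the core row $0$ in
the columns $1, \ldots, Q+M$. The edges between these cells carry, as
their datum, one and the same column label $c$ of level $k+1$. In a
data column, the column label of the tile on the bus is inherited from
$c$. For $1\le p\le L$, a \emph{label wire} carries the $p$th bit of
the code of $c$. It starts at the top side of the cell of the bus in
the column $Q+M-p$, goes up to the core row $p$, and then right to the
core.

Interchanging rows with columns and $Q$ with $Q'$, we get the color
wires of the bottom and top sides, and the \emph{vertical bus} with its
label wires. Outside the core, the horizontal and the vertical systems
have no common cells.

\subsubsection*{The core}
Number the $6L$ wires so that those arriving from the left or from
below come first. The $m$th wire includes the edges between consecutive
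cells of the core in the core row $M/2+m$ and in the core column
$M/2+m$. It is joined to this cross by continuing straight from the
point where it enters the core. Different wires have no common edges,
but \emph{any two wires pass through a common cell}.

The core also holds the space-time diagram of a deterministic one-tape
Turing machine $\M$. Every cell has a state, which is a tape letter
possibly together with a state of the head. An inner vertical edge
carries the states of the two adjacent cells. An inner horizontal edge
carries the state of the cell above it, which is computed from the
three states known to the cell below it. The lowest row spells the
input: a fixed word $(\Theta, k, \pi)$ followed by the bits of the
wires, each in its own column. Here $\Theta$ is a description of $\M$,
$D$, $(P_k)$, and $\Pi$. In the highest row the head may only be in the
accepting state. The data in the core belong to a finite set that
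depends only on $\M$.

\subsubsection*{Directions and doors}
The \emph{line} $i$ is the left boundary of the column $i$. It is
\emph{inner} if $i\ne 0$. For $0<m<Q$, we call the line $2+m$ a
\emph{data line of valuation $\nu$}, where $2^\nu$ is the highest power
of $2$ dividing $m$. Its direction is $\rightarrow$ if and only if
$\nu$ is even, and it has a door in the data row number $2^{P_k\nu}$.
Any other inner line $i$ has direction $\rightarrow$ if and only if $i$
is even. In addition, all inner lines have a door in the data row
number $Q'/2$, which we call the \emph{highway}.

On the line $0$ both directions are allowed, except that on the edge of
the first color wire the direction is given by the bit of the wire. The
edge of the second color wire on the line $0$ is a door if its bit is
$1$. There are no other doors.

\subsubsection*{Slots}
Finally, we display a copy of every tile of the core. Enumerate the
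$O(M^2)$ pairs consisting of a cell of the core and four data. Suppose
that the $m$th pair defines a tile $t$. Its \emph{slot} is the cell in
the row $Q'+4M$ and in the column $Q+4M+4m$ or $Q+4M+4m+1$, whichever
has the same parity as the column of the place of $t$. We remove the
tile whose place is the slot. In the tiles of the four neighboring
cells we replace the color facing the slot by the corresponding color
of $t$. This does not change directions.

No cell is adjacent to two slots. Therefore, if the left and the bottom
names of a tile are those of a cell $z$, then its place is $z$. A cell
is \emph{rigid} if it is neither a slot nor a cell of the core. The
name of an edge between two rigid cells is used only by the tiles of
these two cells. Counting tiles at each place, we get
\begin{equation}
\label{eq:tau}
|\tau_k(\pi)|=O\bigl(N_kH_k(k+A_{k+1}+B_{k+1})^2\bigr).
\end{equation}

\subsection{The machine}
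\label{ss:machine}

So far $\M$ and $D$ were arbitrary. Consider the following problem.
Given $(\Theta, k, \pi)$ and $6L$ bits, decide whether the bits are the
codes of the colors and labels of a tile of $\tau_{k+1}(\pi')$, for a
parameter $\pi'$ of level $k+1$ extending $\pi$, where the tiles are
constructed from $\Theta$.

To solve it, one runs $\Pi$ for $k+1$ steps, finds the role of a cell
from its coordinates, computes $e_m$ and $\psi$ from the binary digits
of $m$, and consults the table of the machine described in $\Theta$.
For fixed $\Theta$ and large $k$, all numbers and words involved have
$O(k^5)$ digits. Hence there are a machine $\M_0$ and a constant $c_0$,
both independent of $\Theta$, such that for every $\Theta$ and all
sufficiently large $k$ the machine $\M_0$ solves the problem in at most
$k^{c_0}$ steps.

We fix an integer $D\ge\max(6, c_0+1)$, and take $\M=\M_0$. For large
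$k$ the computation fits in the core. Thus, given the bits of the
wires, the core can be tiled if and only if they encode a tile of level
$k+1$ whose parameter extends $\pi$. The tiling of the core is then
unique.

\subsection{The subshift and the algebra}
\label{ss:algebra}

Let $\tau_k$ be the set of tiles with the true parameter. A
\emph{decorated tile} is a tile of $\tau_k$ together with a column
content and a row content for which its labels are true. Let $\X_k$ be
the set of tilings of $\Z^2$ by decorated tiles in which adjacent
colors match, directions are constant along vertical lines, column
contents are constant along columns, and row contents are constant
along rows.

A decorated tile $d$ of level $k+1$ determines a macro-tile $\sigma(d)$
of decorated tiles of level $k$. Namely, we put the colors and labels
of $d$ on the wires and buses, give the two vertical sides the
directions of $d$, distribute the contents as in~\ref{ss:contents}, and
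choose the true answers. The map $\sigma$ is injective and preserves
the matching rules. Iterating it, we get arbitrarily large correctly
tiled rectangles, so $\X_k\ne\emptyset$ by compactness. We also get a
map $\sigma:\X_{k+1}\arr\X_k$.

The first and the last columns and rows of a macro-tile have zero
contents. Their cells are blank or are crossed by a color wire. This
gives the following \emph{border property}: a $2\times 2$ square of
$\sigma(\omega)$ that meets a macro-tile $\sigma(d)$ is determined by
$d$ and by its position relative to $\sigma(d)$.

Put $\X=\X_{k_0}$. In a tiling $\omega\in\X$, a step to a neighboring
cell is \emph{permitted} if it is vertical, or follows the direction of
the edge that it crosses, or passes through a door. Consider the vector
space with basis $\delta_{\omega, p}$, where $\omega\in\X$ and
$p\in\Z^2$. Define operators
\[T\delta_{\omega, p}=\delta_{\omega, p+(0, 1)},\qquad
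S_\pm\delta_{\omega, p}=\begin{cases}\delta_{\omega, p\pm(1, 0)} &
\text{if this step is permitted,}\\ 0 & \text{otherwise.}\end{cases}\]
For a decorated tile $d$ of level $k_0$, let $1_d$ be the diagonal
projection onto the span of the vectors $\delta_{\omega, p}$ with
$\omega(p)=d$.

\begin{defi}
We denote by $V$ the linear span of $1$, $T^{\pm 1}$, $S_\pm$, and the
projections $1_d$, and by $\A$ the algebra generated by $V$.
\end{defi}

The same definition with all steps permitted gives the convolution
algebra $\Bbbk[\Z^2\ltimes\X]$ of~\cite{nek}, and $\A$ is its
subalgebra.

\section{Finite presentation}
\label{s:presentation}

\subsection{Linear tilings}

An \emph{observable} $\xi$ on a vector space, with values in a finite
set, is a family of pairwise orthogonal projections $[\xi=c]$, indexed
by this set, whose sum is $1$. A function of an observable is an
observable, and so is a function of finitely many pairwise commuting
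observables. For projections, $e\le f$ means $ef=fe=e$.

\begin{defi}
A \emph{linear tiling} of level $k$ with parameter $\pi$ consists of
vector spaces $E_i$, linear maps $x_i:E_{i-1}\arr E_i$ and
$y_i:E_i\arr E_{i-1}$, and the following observables on $E_i$:
observables $t_{i, j}$ with values in $\tau_k(\pi)$, and observables
$u_{i, s}$ ($0\le s<A_k$) and $v_{i, j, s}$ ($0\le s<B_k$) with values
in $\{0, 1\}$. Here $i, j\in\Z$. We require the following.
\begin{enumerate}
\item[(L1)] The top color of $t_{i, j}$ is equal to the bottom color of
$t_{i, j+1}$. The two directions of $t_{i, j}$ do not depend on $j$.
\item[(L2)] $u_{i, s}$ commutes with $v_{i, j, s'}$, and with the left
color and the column label of $t_{i, j}$. Also, $v_{i, j, s}$ commutes
with the bottom color, the row label, and the two directions of
$t_{i, j}$.
\item[(L3)] If $s\le s''<s'$, then
$[\text{column label of }t_{i, j}=(s, s', z)]\le[u_{i, s''}=z]$. The
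same holds for the row label and $v_{i, j, s''}$.
\item[(L4)] The maps $x_i$ and $y_i$ intertwine the right color of
$t_{i-1, j}$ with the left color of $t_{i, j}$, and $v_{i-1, j, s}$
with $v_{i, j, s}$. The map $x_i$ vanishes where the direction of this
color is $\leftarrow$, and $y_i$ vanishes where it is $\rightarrow$.
\item[(L5)] For every door $c$, the map $x_i$ or $y_i$, according to
the direction of $c$, is a bijection between the images of
$[\text{right color of }t_{i-1, j}=c]$ and
$[\text{left color of }t_{i, j}=c]$.
\end{enumerate}
\end{defi}

Every $\omega\in\X_k$ defines a linear tiling with $E_i=\Bbbk$, in
which $(x_i, y_i)$ is $(1, 0)$ or $(0, 1)$ according to the direction.
We call such linear tilings \emph{classical}.

The rules defining $\sigma$ can be applied to a linear tiling $E'$ of
level $k+1$. All columns of the $I$th column of macro-tiles get the
space $E'_I$. The maps across inner lines are $1$ or $0$ according to
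the direction, and the other maps are $x'_I, y'_I$. Every letter of a
content is a constant or one of the observables $u', v'$. Every tile is
a function of the observable $t'_{I, J}$, with one exception: on the
subspace where the label on a bus is a request $(k, s)$, the answer is
the $s$th letter of the content. This makes sense by (L2). We denote
the result by $\sigma(E')$.

\begin{proposition}
\label{pr:decomposition}
Every linear tiling of level $k$ is isomorphic to a finite direct sum
of translates of linear tilings of the form $\sigma(E')$. If its
parameter is not the true one, then all its spaces are zero.
\end{proposition}

\begin{proof}
\emph{Step 1: inner lines can be crossed in both directions.}
A vertical stack of matching tiles runs through the rows of the torus
in their natural order, except that it may enter or leave the core at a
slot. It stays in the core for at most $M$ steps. A column contains at
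most one slot, and the columns of the core contain none, so the stack
meets the highway before it enters the core again. Thus any $3H$
consecutive tiles of a stack include a tile of the highway. By (L1),
$[t_{i, j}=t][t_{i, j+1}=t']=0$ if $t$ and $t'$ do not match. Expanding
the ordered product, we get
\begin{equation}
\label{eq:highway}
\prod_{j=1}^{3H}\bigl(1-[t_{i, j}\text{ is on the highway}]\bigr)=0.
\end{equation}

Whether the place of a tile is in the column $0$ can be read both from
its top and from its bottom color, and the same is true for the column
$N-1$. So the projections expressing that the left, or the right, side
of $t_{i, j}$ is named on an inner line do not depend on $j$. They
commute with all $t_{i, j}$ and $v_{i, j, s}$, and so do the
directions.

Let $F\subset E_{i-1}$ and $F'\subset E_i$ be the subspaces on which
the line between the two columns is inner and has direction
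$\rightarrow$. Let $f_j$ be the projection, in either of them,
expressing that the $j$th edge of this line is named on the highway.
The map $x_i:F\arr F'$ intertwines the projections $f_j$, and maps
$f_jF$ bijectively onto $f_jF'$ by (L5). By~\eqref{eq:highway}, the
projections $f_j$ have no common kernel in $F$, and their images span
$F'$. Hence $x_i:F\arr F'$ is bijective. The same holds for $y_i$ and
the direction $\leftarrow$. Together, $x_i$ and $y_i^{-1}$ define an
isomorphism $\theta_i$ between the subspaces of $E_{i-1}$ and $E_i$ on
which the line is inner. It intertwines the colors on the line and the
row contents.

\emph{Step 2: the position of the grid.}
Let $\phi$ be an element of the torus $\Z/N\Z\times\Z/H\Z$. For
$p\in\Z^2$ such that $p+\phi$ is rigid, consider the projection
$[\text{place of }t_p=p+\phi]$. For two adjacent such positions both
projections are expressed by the name of the common edge. So they are
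equal for vertical neighbors, and correspond under $\theta_i$ for
horizontal neighbors separated by an inner line. The rigid cells of a
column of macro-tiles form a connected set. It follows that the
projection depends only on $\phi$ and on the column $i$ of $p$. We
denote it by $\varepsilon_i^\phi$. By (L4), these projections are
intertwined by all the maps $x_i, y_i$.

More than half of the rows of the torus consist of rigid cells. So any
two projections $\varepsilon_i^\phi$, $\varepsilon_i^{\phi'}$ can be
read from one tile, and are orthogonal if $\phi\ne\phi'$. The
projection $1-\sum_\phi\varepsilon_i^\phi$ is not changed by
multiplication by the factors of~\eqref{eq:highway}, hence it is zero.

Let us show that $\varepsilon_i^\phi$ commutes with all observables on
$E_i$. It is a function of a left color, so it commutes with
$u_{i, s}$. If $\phi$ places $i$ in the column $0$, then it is a
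function of each bottom color, so it commutes with all $v_{i, j, s}$.
The maps $\theta_i$ carry this to the other columns.

Now let $p=(i, j)$. If $p+\phi$ is rigid, then $\varepsilon_i^\phi$ is
a function of $t_p$. If $p+\phi$ is the slot of a tile $t$, then the
four neighbors prescribe the four colors, so
$\varepsilon_i^\phi\le[t_p=t]$. In both cases $\varepsilon_i^\phi$
commutes with $t_p$. Suppose that $z=p+\phi$ is in the core. Induction
from the lower left corner of the core, using the left and the bottom
names, gives $\varepsilon_i^\phi\le[\text{place of }t_p=z]$.
Consequently, $[\text{place of }t_p=z]$ is the sum of
$\varepsilon_i^\phi$ and of some projections $\varepsilon_i^{\phi'}$
for which $p+\phi'$ is a slot. So $\varepsilon_i^\phi$ commutes with
$t_p$ in this case too.

Thus the linear tiling is a direct sum over $\phi$. Consider one
summand, and translate it so that $\phi=0$. All places are now
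constant. We identify the spaces in the $I$th column of macro-tiles
with one space $E'_I$ by means of the maps $\theta_i$.

\emph{Step 3: the next level.}
The bit of a wire of a macro-tile is the same observable on all its
edges. Any two wires pass through one cell, so the $6L$ bits commute.
By induction on the row, all data in the core are functions of these
bits. The condition in the highest row shows that the projection
corresponding to any rejected input is zero. So the bits define an
observable $t'_{I, J}$ with values in $\bigcup_{\pi'}\tau_{k+1}(\pi')$,
where $\pi'$ extends $\pi$. Its labels are the data on the buses. By
(L3) for the lists, the letters of the contents that are constant
in~\ref{ss:contents} have the prescribed values. The remaining letters
are the observables $u'_{I, s}$ and $v'_{I, J, s}$.

Let us check the axioms. The colors of $t'_{I, J}$ are written on the
boundary of the macro-tile, and its directions are those of the two
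boundary lines. This gives (L1), (L4), and the part of (L2) about
directions. The observables $u'$ and $v'$ commute because $u$ and $v$
do. Each bit of the left color of $t'_{I, J}$, and also its column
label, is a part of a left color in every data column. So they commute
with all $u'_{I, s}$. The same argument for rows completes (L2).
Condition (L3) follows from (L3) for the inherited assertions. If $c$
is a door of level $k+1$, then the two projections for $c$ lie under
the two projections for the door on the second color wire, and are
intertwined by the crossing map. This gives (L5).

By (L3), an answer is equal to the requested letter. So the summand is
obtained from $E'$ by the rules of $\sigma$. The parameter of
$t'_{I, J}$ is a part of all four colors. Hence it does not depend on
$J$, commutes with all observables, and is intertwined by $x'_I, y'_I$.
Splitting according to its value proves the first statement.

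A false parameter has no extensions of sufficiently high level, because
$\Pi$ eventually refutes it. So the second statement follows by
iterating the first.
\end{proof}

From now on all parameters are true. For classical tilings the proof
shows that every element of $\X_k$ is a translate of an element of
$\sigma(\X_{k+1})$, with a unique position of the grid of macro-tiles.
So every $\omega\in\X$ is uniquely divided into tiles of level $k$.
They have width and height
\[w_k=N_{k_0}\cdots N_{k-1},\qquad h_k=H_{k_0}\cdots H_{k-1}.\]

\begin{lemma}
\label{l:commute}
In a linear tiling of level $k$, for fixed $(i, j)$, the observables
$t_{i, j}$, $u_{i, s}$, $v_{i, j, s}$ commute pairwise.
\end{lemma}

\begin{proof}
We may assume that the tiling is $\sigma(E')$. Outside the data columns
$u_{i, s}$ is constant. In a data column the tile at a given place is a
function of its left color and its column label. So $t_{i, j}$ commutes
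with $u_{i, s}$ by (L2). In a data row the tile is a function of its
bottom color, row label, and directions, so it commutes with
$v_{i, j, s}$ as well.

It remains to show that the letters of one content commute. Consider
$u_{i, s}$, choose $K>\max(k, s)$, and apply
Proposition~\ref{pr:decomposition} up to level $K+1$. In each summand,
the column $i$ lies in one column of each of the levels $k, \ldots, K$.
If one of these is not a data column, then the content of the column
$i$ is constant. Otherwise, take a tile in the column of level $K$
whose label is the request $(k, s)$ from the list. The request is
inherited along the buses. So some tile of the column $i$ has the
column label $(s, s+1, z)$, where $z$ is an observable. Then
$u_{i, s}=z$ by (L3), and $z$ commutes with every $u_{i, s'}$ by (L2).
The proof for rows is the same.
\end{proof}

\subsection{Minimality}

By Lemma~\ref{l:commute} and (L3), the observables at one position form
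a single observable with values in the set of decorated tiles. A
decorated tile is \emph{possible} if its projection is non-zero at some
position of some linear tiling.

\begin{proposition}
\label{pr:minimal}
Every possible decorated tile of level $k$ occurs in every element of
$\X_k$. The subshift $\X$ is minimal.
\end{proposition}

\begin{proof}
We first note two properties of every element of $\X_l$, for any $l$.

(a) \emph{Every column content $u$ occurs together with every label $c$
that is true for it, in a column bounded by inner lines. Every row
content also occurs with every true label.} Choose $K>\max(l, A_l)$
whose lowest binary digits spell $u$. The list of the special column of
level $K$ contains $c$. Take a tile with this label, and pass
repeatedly to the cell of the bus in the data column number $0$, down
to level $l$. The label stays equal to $c$, and the content is replaced
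by its prefixes. Rows are treated in the same way.

(b) \emph{Along an inner vertical line every bit of the code of the
color, except the direction, takes both values. Along a horizontal line
every bit takes both values.} This follows from the choice of the
codes, and from the fact that an inner line has both doors and other
edges.

Let $d$ be possible. By Proposition~\ref{pr:decomposition}, it is a
cell of $\sigma(d')$, where $d'$ is possible, and so is a cell of some
$\sigma(d'')$. Let $\omega'\in\X_{k+1}$. We have to find $d$ in
$\sigma(\omega')$. If the cell is in the core, then $d$ has zero
contents, and occurs in its slot in every macro-tile. Otherwise, given
the cell, $d$ depends only on one of the following parts of $d'$, and
it is enough to find a tile of $\omega'$ with the same part.
\begin{enumerate}
\item The two contents. By (a), there are a column and a row with these
contents, and they meet.
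\item A label and the corresponding content (on a bus or a label wire).
Use (a).
\item A bit of a color other than the direction, together with the
column content for a vertical side, or the row content for a horizontal
side (on a color wire). Use (a) and (b).
\item The direction of a side, together with either the row content or
one bit of the color of this side (in the columns $0$ and $N-1$). There
are inner lines of both directions, so (a) and (b) apply.
\item The direction of a side and the column content (on the first
color wire). If this side of $d'$ lies on an inner line of
$\sigma(d'')$, then the pair is determined by the position of $d'$ and
the column content of $d''$, and we use (a) for level $k+2$. Otherwise
the content is zero, and zero columns occur with both directions on
either side.
\end{enumerate}

A finite pattern of an element of $\X$ is covered by a $2\times 2$
square of tiles of some level $k$. By the border property it is
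determined by one decorated tile of level $k+1$. Hence it occurs in
every element of $\X$.
\end{proof}

\subsection{Defining relations}

Let $\mathcal{B}$ be the algebra with generators $T^{\pm 1}$, $x$, $y$,
the projections of observables $t$, $u_s$, $v_s$ of level $k_0$, and an
element $z_c$ for every door $c$, subject to the following relations.
\begin{itemize}
\item The projections of each observable are orthogonal idempotents
with sum $1$. The element $T$ has inverse $T^{-1}$ and commutes with
$x$, $y$, $u_s$.
\item Conditions (L1)--(L4) hold for $j=0$, where $x_i=x$, $y_i=y$,
$u_{i, s}=u_s$, $t_{i, j}=T^{-j}tT^j$, and $v_{i, j, s}=T^{-j}v_sT^j$.
\item $z_c=ez_cf$, $z_c\xi e=e$, and $\xi z_c=f$. Here $\xi\in\{x, y\}$
is the map in (L5) for $j=0$, and $e$, $f$ are the projections onto the
source and the target of the required bijection.
\end{itemize}
This is a finite presentation. Conjugating the relations by powers of
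$T$, we see that every $\mathcal{B}$-module $E$ gives a linear tiling
with $E_i=E$.

\begin{theorem}
\label{th:fp}
The algebras $\mathcal{B}$ and $\A$ are isomorphic.
\end{theorem}

\begin{proof}
Let the observables read the decorated tile $\omega(p)$ on the vector
$\delta_{\omega, p}$. Let $x$ and $y$ be the steps to the right and to
the left that follow the direction, and let $z_c$ be the step against
the direction through a door of color $c$. This defines an epimorphism
$\mathcal{B}\arr\A$. It preserves the $\Z^2$-grading by displacement.

Let $f$ be a homogeneous element of the kernel, of degree $(m, n)$.
Every word in the generators traces a path in $\Z^2$ starting at the
origin. Move the powers of $T$ to the left, and write $f=T^nf_0$. Then
$f_0$ is a linear combination of compositions, along paths, of
projections, crossing maps, and inverses of the bijections in (L5).
This expression defines a map $E_0\arr E_m$ in every linear tiling of
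level $k_0$. The map is zero in all classical tilings. It is enough to
show that it is always zero, since we can then take the regular module
of $\mathcal{B}$.

Let $\Omega$ be a rectangle containing all the paths. The map $f_0$
depends only on the restriction of the linear tiling to $\Omega$, that
is, on the spaces of its columns, the maps between them, and the
observables of its cells. Call a restriction \emph{elementary} if it is
classical, or is obtained from a classical one by replacing by zero all
spaces on one side of a line that has no doors in $\Omega$. A path that
crosses such a line in both directions contributes zero already in the
classical tiling. Hence $f_0$ vanishes on elementary restrictions. We
will show that every restriction is a direct sum of elementary ones.

Choose $k$ such that $w_k$ and $h_k$ exceed the sides of $\Omega$, and
apply Proposition~\ref{pr:decomposition} up to level $k+1$. In each
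summand $\Omega$ is covered by a $2\times 2$ square $W$ of level $k$.
It is enough to decompose the restriction to $W$, since $\sigma$
preserves direct sums and elementary restrictions.

Suppose that the middle vertical line of $W$ is inner. Then the two
columns have the same space, and the non-zero crossing map is the
identity. By the border property, all observables of $W$ are functions
of one decorated tile of level $k+1$. Choose a basis of eigenvectors of
this observable. Its values are possible tiles, so they occur in
$\X_{k+1}$ by Proposition~\ref{pr:minimal}. Thus every basis vector
spans a classical restriction.

Suppose that the middle line is the line $0$. In each of the two
columns, all observables of $W$ are functions of the colors of the two
middle edges and of the two row contents. The latter observables
commute, being functions of one decorated tile of level $k+1$, and they
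are intertwined by the crossing maps. Split the restriction according
to their joint value. In a non-zero summand all observables are
constant, and, as in the previous case, their values form a pattern
that occurs in $\X_k$. One crossing map is zero. The other one is a
linear map between two vector spaces, so it is a direct sum of maps of
the forms $\Bbbk\stackrel{1}{\arr}\Bbbk$, $\Bbbk\arr 0$, and
$0\arr\Bbbk$. If one of the two middle edges is a door, then only the
first form occurs, by (L5). All these summands are elementary.
\end{proof}

\section{Simplicity and growth}
\label{s:growth}

We write $\gamma(n)=\dim V^n$ for the growth of $\A$. The letter $C$
denotes positive constants that do not depend on $k$ and $n$.

\subsection{Paths}

Consider a permitted path of length $n$ in a tiling $\omega\in\X$.
Multiplying its steps and the projections $1_d$ of the tiles that it
visits, we get an element of $V^{2n+1}$, the \emph{operator of the
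path}. It moves a basis vector along the translated path if the same
tiles are seen on the way, and annihilates it otherwise. A path is
\emph{reversible} if all its horizontal steps pass through doors. A
door of level $k$ contains exactly one door of level $k_0$.

\begin{lemma}
\label{l:path}
Every tile of level $k$ of a tiling $\omega\in\X$ contains a reversible
path $\Gamma$ with at most $h_k$ cells, going from its leftmost to its
rightmost column, with the following property. If $\omega'\in\X$ agrees
with $\omega$ on $\Gamma$, then $\omega'$ has a tile of level $k$ in
the same position and with the same bottom color.
\end{lemma}

\begin{proof}
For $k=k_0$ take the single cell. In a tile of level $k+1$, take the
paths of the $N_k$ tiles of the highway, and join them by vertical
segments and by steps through the doors. We get at most
$3N_kh_k\le h_{k+1}$ cells. By induction, the path determines the grid
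of level $k$ and the bottom colors of these $N_k$ tiles. Their names
determine the grid of level $k+1$. Their data include the bits of the
bottom color wires.
\end{proof}

\begin{proposition}
\label{pr:simple}
The algebra $\A$ is central simple.
\end{proposition}

\begin{proof}
Let $d$ be a decorated tile of level $k$ that occurs in $\X_k$, and let
$p, q$ be cells of the $w_k\times h_k$ rectangle. Let $e^d_{pq}$ be the
operator that moves the cell $q$ of every copy of $d$ to its cell $p$,
and annihilates the other basis vectors. By Lemma~\ref{l:path}, there
is a permitted path from $q$ to $p$ inside $d$ that visits all its
cells, and the operator of this path is $e^d_{pq}$. So $e^d_{pq}\in\A$.

Let $0\ne f\in V^n$. Some vector $f\delta_{\omega, q}$ has a
coefficient $\lambda\ne 0$ at some $\delta_{\omega, p}$. By minimality,
every pattern of $\X$ occurs in all sufficiently large squares. So we
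may assume that the $n$-neighborhood of $q$ lies in one tile $d$ of
some level $k$. Then $e^d_{pp}fe^d_{qq}=\lambda e^d_{pq}$, hence the
ideal generated by $f$ contains $e^d_{qq}$. Again by minimality, for
large $K$ every tile $d'$ occurring in $\X_K$ contains a copy of $d$.
So the ideal contains all the operators $e^{d'}_{p'p'}$, and their sum
is $1$.

If $f$ is central, then the same equality gives $p=q$ and
$(f-\lambda)e^d_{qq}=0$. Non-zero central elements of a simple algebra
are invertible, so $f=\lambda$.
\end{proof}

\subsection{Growth estimates}

Let $r_l\le r<r_{l+1}$. Divide the data columns of level $l$ in each
column of level $l+1$ into consecutive groups of $2^{r-r_l}$. We call
these groups \emph{$r$-blocks}. An $r$-block has width
$\ell_r=2^{r-r_l}w_l$. The contents of its columns are obtained by
halving from one word of length $a_r$, the content of the block. The
\emph{leading} $r$-block of a column of a higher level is the one
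reached by always choosing the left half. We define $j$-blocks of rows
in the same way. Put
\[\Delta_r=\min_{r'\ge r}(2a_{r'}-a_{r'+1}),\qquad
\Delta_j'=\min_{j'\ge j}(2b_{j'}-b_{j'+1}).\]

\begin{lemma}
\label{l:contents}
Let $r_l\le r<r_{l+1}$ and $m>l$. Fix the grid of level $m$ and an
interval $I$ of at most $\ell_r$ columns of level $k_0$. There are at
most $2^{a_{r+1}}$ possibilities for the contents of the columns of
level $l$ that meet $I$. If $I$ does not meet the leading $r$-block of
any column of level $m$, then there are at most $2^{a_{r+1}-\Delta_r}$
possibilities. The same holds for rows.
\end{lemma}

\begin{proof}
Outside the $r$-blocks the contents are constant. The interval meets at
most two $r$-blocks, and they are consecutive. So it meets at most one
right half, whose content takes at most $2^{a_{r+1}-a_r}$ values, and
at most one left half, whose content takes at most $2^{a_r}$ values.
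Suppose that the left half is not leading. Then either it lies in a
column of constant content, or its content is a prefix of a right half
of length $a_{r'}$, where $r'\ge r$. In the second case the content
starts with $\Delta_r\le a_r$ zeros. In both cases it takes at most
$2^{a_r-\Delta_r}$ values.
\end{proof}

In the next two propositions $k$ is large, $0\le\rho<\log Q_k$, and
\[r=r_k+\rho,\qquad j=j_k+P_k\rho,\qquad w=2^\rho w_k,\qquad
h=2^{P_k\rho}h_k.\]

\begin{proposition}
\label{pr:lower}
We have $\gamma(Ch)\ge w^2h^22^{a_r+b_j}$.
\end{proposition}

\begin{proof}
In a tile of level $k+1$, the leading $r$-block of columns and the
leading $j$-block of rows meet in a $w\times h$ rectangle $R$. All
$2^{a_r+b_j}$ pairs of their contents occur, by (a) in the proof of
Proposition~\ref{pr:minimal}. Take the paths of Lemma~\ref{l:path} in
the $2^\rho$ tiles of level $k$ at the bottom of $R$, and join them
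through the doors of the data lines. We get a reversible path $\Gamma$
that meets every column of $R$. Its length is at most
\[Ch_k\Bigl(2^\rho+\sum_{\nu<\rho}2^{\rho-\nu}2^{P_k\nu}\Bigr)\le Ch,\]
since $P_k\ge 2$. Hence any two cells $q, p$ of $R$ are joined by a
permitted path of length at most $Ch$ that covers $\Gamma$ and one
whole column of $R$.

For every pair of contents choose a tiling in which it occurs, and take
the operators of these $w^2h^2$ paths. The tiles seen along such a path
determine the grid of level $k$ and the place of a rigid cell. So they
determine the grid of level $k+1$, the cell $q$, and then both
contents. The displacement determines $p$. Thus our operators are
non-zero matrices with disjoint supports.
\end{proof}

\begin{proposition}
\label{pr:upper}
Put $Z=N_kN_{k+1}H_kH_{k+1}|\tau_{k+1}||\tau_{k+2}|$. If $2n+1\le h$,
then
\[\gamma(n)\le w^2h^22^{b_{j+1}}\left(Z^C2^{CA_{k+2}-\Delta'_j}+
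Z^C2^{a_{r+7}-\Delta_r}+C2^{a_{r+7}}\right).\]
\end{proposition}

\begin{proof}
We use a directed version of the estimate of~\cite{nek}. Assign to
every $\omega\in\X$ a rectangle $I\times[-n, n]$ that contains all
permitted paths of length at most $n$ starting at the origin. An
element $f\in V^n$ is determined by the vectors $f\delta_{\omega, 0}$.
Each of them is supported in the assigned rectangle, and its
coefficients depend only on the pattern of $\omega$ there. So
$\gamma(n)$ is at most the sum of the areas of the different patterns
obtained.

A pattern is determined by its position in the grid, the tiles of
$\tau_{k+1}$ that it meets, and the contents of the columns and rows of
level $k$ that it meets. We consider three cases, which give the three
summands. Leading blocks are taken in columns and rows of level $k+2$.

\emph{Case 1: $[-n, n]$ does not meet a leading $j$-block.}
This interval meets at most two rows of level $k+1$. Doors on the inner
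lines between columns of level $k+1$ lie in data rows of that level.
Doors on the inner lines between columns of level $k+2$ lie in the row
of level $k+1$ that holds the second color wire, and this row is not
adjacent to a data row. So one of the two families of lines has no
doors in $[-n, n]$. Each family contains lines of both directions with
gaps at most $Cw_{k+2}$. Hence we may take $I=[-Cw_{k+2}, Cw_{k+2}]$.

There are $w_{k+2}h_{k+2}$ positions of the grid of level $k+2$. The
rectangle meets a bounded number of tiles of level $k+2$. These tiles
and their column contents can be chosen in at most
$(|\tau_{k+2}|2^{A_{k+2}})^C$ ways. They determine the tiles of level
$k+1$ meeting the rectangle, up to a bounded number of answers on the
vertical buses. By Lemma~\ref{l:contents}, there are at most
$2^{b_{j+1}-\Delta_j'}$ choices for the row contents. Multiplying by
the area, we get the first summand.

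In the remaining cases $[-n, n]$ meets a leading $j$-block. Then it
lies in the rows $1$ and $2$ of level $k+1$ of a tile of level $k+2$.
In the upper of these two rows it stays below the data row number
$2^{P_k\rho+1}\le Q_k'/2$ of level $k$. In the lower one it stays in
the top $Q_k'/4$ rows of level $k$. So, among the inner lines between
columns of level $k$, only the data lines of valuation at most $\rho$
can have doors in $[-n, n]$.

Any $2^{\rho+4}$ consecutive lines include either two adjacent inner
lines that are not data lines, or data lines of valuations $\rho+1$ and
$\rho+2$. In both cases we get lines of both directions without doors
in $[-n, n]$. Hence we may take $I=[-16w, 16w]$, and
$|I|\le\ell_{r+6}\le Cw$. The rectangle has area at most $Cwh$ and
meets a bounded number of tiles of level $k+1$. There are at most $2h$
vertical positions of the grid of level $k+2$, and at most
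$2^{b_{j+1}}$ choices for the row contents.

\emph{Case 2: $I$ does not meet a leading $(r+6)$-block.}
There are at most $w_{k+2}$ horizontal positions, $|\tau_{k+1}|^C$
choices for the tiles, and $2^{a_{r+7}-\Delta_r}$ choices for the
column contents. This gives the second summand.

\emph{Case 3: $I$ meets a leading $(r+6)$-block.}
There are at most $Cw$ horizontal positions and $2^{a_{r+7}}$ choices
for the column contents. The tiles of level $k+1$ meeting the rectangle
lie in the rows $1$ and $2$, within a bounded number of columns from
the line $0$. There are no wires or buses there, so these tiles are
determined by the direction of the line $0$. This gives the third
summand.
\end{proof}

\subsection{Prescribed growth}

\begin{proposition}
\label{pr:realize}
Let $P\ge 2$ be an integer, and let $\beta=2+2/P$. Let $F_j$ be a
computable non-decreasing sequence of integers. Suppose that, for some
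$\epsilon, C_0>0$,
\[F_i\ge\epsilon i,\qquad F_j\le C_02^{j-i}F_i\]
for all sufficiently large $i$ and all $j\ge i$. Then there is a
finitely presented central simple $\Bbbk$-algebra whose growth is
equivalent to $n^\beta2^{F_{\lfloor\log n\rfloor}}$.
\end{proposition}

\begin{proof}
We take $P_k=P$. By Theorem~\ref{th:fp} and
Proposition~\ref{pr:simple}, we only have to choose the sequences $a_r$
and $b_j$. Fix an integer $m\ge 4(8DP+1)$ such that
$(C_02^P)^{1/m}\le 4/3$. Replacing $F_j$ by $F_{\max(j, j_0)}$ for a
large $j_0$, we may assume that $F_0\ge 8^m$ and that the hypotheses
hold for all $i$. Put
\begin{gather*}
\lambda_j=\lfloor F_j^{1/m}\rfloor,\qquad G_j=F_j-\lambda_j,\qquad
a_r=\lambda_{Pr},\\
b_0=G_0,\qquad b_{j+1}=\min\bigl(G_{j+1},\,
2b_j-\lfloor\sqrt{b_j}\rfloor\bigr).
\end{gather*}
These sequences are computable and non-decreasing, and $G_j\ge F_j/2$.
We have $a_{r+1}\le\frac43(a_r+1)\le\frac32a_r$. So~\eqref{eq:ab}
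holds, and
\[\Delta_r\ge a_r/2,\qquad\Delta_j'\ge\lfloor\sqrt{b_j}\rfloor.\]

Given $j$, let $i\le j$ be the last index such that $b_i=G_i$. For
$i\le l<j$ we have
$b_{l+1}\ge 2b_l\bigl(1-\frac12b_l^{-1/2}\bigr)\ge\frac32b_l$. The
numbers $b_l^{-1/2}$ decrease geometrically in this range, so the
product of the factors in parentheses is bounded away from zero. Hence
$b_j\ge C^{-1}2^{j-i}F_i$. Together with $b_j\ge G_i$ and the
hypothesis on $F$, this gives, for some integer $c$ and all $j\ge c$,
\begin{equation}
\label{eq:b}
b_j\ge C^{-1}F_j,\qquad G_{j-c}\le b_j\le G_j.
\end{equation}

Now we apply Propositions~\ref{pr:lower} and~\ref{pr:upper}. Here
$j=Pr$, and $r$ runs through all large integers. Since
$\sum 1/M_k<\infty$, the ratios $w/2^r$ and $h/2^j$ are bounded away
from zero and infinity. So $w^2h^2$ is comparable to $2^{\beta j}$.

We have $k=O(F_j)$, and $N_k, H_k$ are bounded by polynomials in $k$.
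The hypothesis on $F$ gives
\[F_{j_{k+2}}\le C_0(Q_kQ_{k+1})^PF_j=O\bigl(F_j^{8DP+1}\bigr),\]
hence $A_{k+2}=O(F_j^{1/4})$. In the same way $F_{j_{k+3}}\le F_j^C$,
hence $Z\le F_j^C$ by~\eqref{eq:tau}. On the other hand,
$\Delta_r\ge C^{-1}F_j^{1/m}$ and $\Delta_j'\ge C^{-1}F_j^{1/2}$. So,
for large $r$, the third summand in Proposition~\ref{pr:upper} is the
largest. By~\eqref{eq:b},
\[F_{j-c}\le a_r+b_j\le a_{r+7}+b_{j+1}\le F_{j+7P}.\]
Consequently,
\[\gamma(C2^j)\ge C^{-1}2^{\beta j+F_{j-c}},\qquad
\gamma(\lfloor C^{-1}2^j\rfloor)\le C2^{\beta j+F_{j+7P}}\]
for all large multiples $j$ of $P$. Since $\gamma$ and $F$ are
non-decreasing, this finishes the proof.
\end{proof}

The converse uses the familiar argument that solves the word problem in
finitely presented simple groups.

\begin{lemma}
\label{l:computable}
The growth function of a finitely presented central simple algebra,
with respect to the generators of a finite presentation, is computable.
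\end{lemma}

\begin{proof}
The algebra has the form $\Bbbk\otimes_{\Bbbk_0}\A_0$, where $\Bbbk_0$
is the subfield generated by the coefficients of the relations, and
$\A_0$ is given by the same presentation over $\Bbbk_0$. The algebra
$\A_0$ is central simple and has the same growth function. A finitely
generated field is computable, so the equalities that hold in $\A_0$
can be enumerated. Therefore linear dependence of given words
$f_1, \ldots, f_m$ can be confirmed by a search. By the density theorem
for the simple $\A_0\otimes\A_0^{op}$-module $\A_0$, the words are
independent if and only if for every $i$ there are finitely many
$p_l, q_l\in\A_0$ such that $\sum_lp_lf_jq_l=\delta_{ij}$ for all $j$.
This can also be confirmed by a search. So linear independence of words
is decidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{l:computable} shows that (1) implies (2). Suppose that $g$
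is equivalent to a computable submultiplicative function $g_1$. Choose
$P\ge 2$ such that $\beta=2+2/P<\alpha$, and put
\[F_j=\max_{i\le j}\left(\lceil\log g_1(2^i)\rceil-\lceil\beta
i\rceil\right).\]
Since $g(n)/n^\beta$ is non-decreasing, we have
\[\tfrac12g_1(2^j)\le 2^{\beta j+F_j}\le Cg(C2^j).\]
As $g(n)\ge n^\alpha$, there is $\epsilon>0$ such that
$F_i\ge\epsilon i$ for large $i$. For such $i$ and for $j\ge i$,
submultiplicativity gives
\[F_j\le 2^{j-i}(F_i+\beta i+1)+1\le C2^{j-i}F_i.\]
It remains to apply Proposition~\ref{pr:realize}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gk}]
By Bergman's theorem~\cite[Theorem~2.5]{KL}, a Gelfand-Kirillov
dimension less than $2$ is equal to $0$ or $1$. A finitely generated
algebra of dimension $1$ satisfies a polynomial identity~\cite{SSW},
and a central simple algebra with a polynomial identity is
finite-dimensional by Kaplansky's theorem. Together with
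Lemma~\ref{l:computable}, this proves that the conditions are
necessary.

The field $\Bbbk$ has dimension $0$. Proposition~\ref{pr:realize} with
$F_j=j^2$ gives dimension $\infty$. Let $2<\alpha<\infty$ be the upper
limit of a computable sequence of rational numbers $\alpha_i$. Choose
$P\ge 2$ such that $\beta=2+2/P<\alpha$, and a rational number
$0<\epsilon<\alpha-\beta$. The sequence
\[F_j=\max_{i\le j}\left\lceil i\max(\epsilon,
\alpha_i-\beta)\right\rceil\]
satisfies $\epsilon j\le F_j\le Cj$ and $\limsup F_j/j=\alpha-\beta$.
So Proposition~\ref{pr:realize} applies, and gives an algebra of
dimension $\alpha$.

Finally, for $\alpha=2$ take $P_k=k$ and $a_r=b_j=1$. The algebra $\A$
is finitely presented and central simple by Theorem~\ref{th:fp} and
Proposition~\ref{pr:simple}. The numbers $\log w_k$, $\log H_k$, and
$\log|\tau_k|$ are $O(k\log k)$, while $\log h_k$ is comparable to
$k^2\log k$. Given $n$, choose $k$ such that $h_{k-1}<2n+1\le h_k$.
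Proposition~\ref{pr:upper} with $\rho=0$ gives
\[\log\gamma(n)\le 2\log n+O(k\log k)=(2+o(1))\log n.\]
Proposition~\ref{pr:lower} gives $\gamma(Ch_k)\ge h_k^2$. Hence the
Gelfand-Kirillov dimension of $\A$ is equal to $2$.
\end{proof}

\end{document}
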